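\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hypertexnames=false]{hyperref}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\cN{\mathcal N}
\newcommand\cK{\mathcal K}
\newcommand\cG{\mathcal G}
\newcommand\one{\mathbf 1}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The complexity of reduced order modeling for high contrast elliptic problems on general partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the diffusion equation whose coefficient takes $d$ independent positive values on the sets of a fixed partition. We ask how large a reduced model space must be in order to reach accuracy $\eps$ for all coefficients of contrast at most $\kappa$. We determine the logarithm of this dimension, in the worst case over partitions, up to absolute constants and simultaneously in $\eps$, $\kappa$ and $d\geq3$. At fixed accuracy, the dimension grows at least exponentially in $d$ exactly when $\kappa$ is at least of order $d^2$. Beyond this threshold, nonlinear surrogates of a single scalar output also need exponential storage. We further show that the contrast-independent sub-exponential rates known for Lipschitz partitions do not extend to general ones, which settles an open problem. The Kolmogorov widths are always $O(n^{-1/2})$ for two subdomains, they can decay arbitrarily slowly for three, and they are of exact order $1/n$ for a ball resting on the bottom of a cube. The main tool is the realization of resistor networks of constant conductance inside the PDE.
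\end{abstract}

\section{Introduction}

\subsection{Reduced models for parametrized PDEs}

When a PDE has to be solved for many values of a parameter vector $y=(y_1,\dots,y_d)$, reduced order modeling replaces the Hilbert space $V$ of the solutions by a subspace of small dimension $n$, computed once and for all. Reduced bases \cite{RHP}, proper orthogonal decomposition and polynomial expansions \cite{CD} all fit this description. On a set $\cK$ of solutions, none of them can be more accurate than the {\it Kolmogorov width}
\[
d_n(\cK):=\inf_{\dim V_n\leq n}\ \sup_{u\in\cK}\ \dist(u,V_n),
\]
and greedy reduced bases inherit its rate of decay \cite{BCDDPW}.

Coercive problems with affine parameter dependence are the standard example of fast decay. Slow decay, known as the {\it Kolmogorov barrier}, is usually associated with transport and waves \cite{GU}. We refer to \cite{MS} for a recent survey.

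\subsection{High contrast elliptic problems}

Let $\Omega\subset\R^m$ be a bounded open set with $m\geq2$. We equip $H^1_0(\Omega)$ with the norm $\|v\|:=\|\nabla v\|_{L^2}$, and we fix $f\in H^{-1}(\Omega)$ with $C_f:=\|f\|_{H^{-1}}>0$. A {\it partition} is a family of disjoint measurable sets $\Omega_1,\dots,\Omega_d$ covering $\Omega$ up to a null set. For $y\in\,]0,\infty[^d$ we set $a(y):=\sum_jy_j\chi_{\Omega_j}$, and define $u(y)\in H^1_0(\Omega)$ by
\be
\langle u(y),v\rangle_y:=\int_\Omega a(y)\nabla u(y)\cdot\nabla v\,dx=\langle f,v\rangle,\qquad v\in H^1_0(\Omega).
\label{variat}
\ee
The Galerkin approximation in a space $V_n$ is the projection $P^y_{V_n}u(y)$, orthogonal for the energy norm $\|\cdot\|_y$. Since $u(ty)=t^{-1}u(y)$, we may normalize the smallest parameter. The solutions of {\it contrast} at most $\kappa$ are then described by
\[
Y_\kappa:=\{y\;:\;\min_jy_j=1,\ \max_jy_j\leq\kappa\},\qquad\cN_\kappa:=\{u(y)\;:\;y\in Y_\kappa\}.
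\]
We denote by $Y_\infty$ and $\cN_\infty$ the unions over all finite $\kappa$. For $y\in Y_\infty$ one has $\|v\|\leq\|v\|_y$ and $\|u(y)\|_y\leq C_f$.

For finite $\kappa$, Bachmayr and Cohen \cite{BC} proved that $d_n(\cN_\kappa)\leq C\exp(-cn^{1/(d-1)})$, with constants that deteriorate as $\kappa$ grows. Unbounded contrast was treated by Cohen, Dahmen, Dolbeault and Somacal \cite{CDDS}. They showed that $d_n(\cN_\infty)\to0$ for general partitions, and that
\be
d_n(\cN_\infty)\leq C\exp\big(-cn^{\frac1{2d-2}}\big)
\label{cdds}
\ee
for {\it Lipschitz partitions}, in which every union of subdomains has a Lipschitz boundary. They also obtained the same rate for the Galerkin error.

Two questions arise from that work. The first, stated there as an open problem, is whether such rates hold for general partitions; the numerical tests of \cite{CDDS} suggest that the geometric assumption could be dropped. The second is whether the deterioration of these bounds with $d$ reflects a true curse of dimensionality, or only the use of polynomials in their proofs.

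\subsection{General partitions}

We measure complexity by two quantities.
\begin{itemize}
\item $N=N(\eps,\kappa,d)$ is the least $n$ such that $d_n(\cN_\kappa)\leq\eps C_f$ for every partition of $\Omega$ into $d$ sets.
\item $N^*=N^*(\eps,\kappa,d)$ is the least $n$ such that every such partition admits a space $V_n$ of dimension at most $n$ with
\[
\|u(y)-P^y_{V_n}u(y)\|_y\leq\eps\|u(y)\|_y,\qquad y\in Y_\kappa.
\]
\end{itemize}
Clearly $N\leq N^*$. A relative error $\eps$ in the $H^1_0$ norm, which is the criterion of \cite{CDDS}, also requires dimension at least $N$. Throughout the paper we write
\[
\ell:=\ln(1/\eps),\qquad k:=\ell\sqrt\kappa,\qquad\Lambda:=\frac{\ln\kappa}{\ln(1+d/\ell)},
\]
and
\be
\Phi(\eps,\kappa,d):=\begin{cases}k\ln(1+d/k),&k\leq d,\\ d\ln(1+\Lambda),&k>d.\end{cases}
\label{Phi}
\ee

{\it The main result of this paper, Theorem \ref{main}, states that for $d\geq3$, $\kappa\geq9$ and $\eps\leq1/100$, both $\ln N$ and $\ln N^*$ are equivalent to $\Phi$, with constants that depend on nothing, not even on $\Omega$, $m$ or $f$.}

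\medskip
This answers the second question. At fixed accuracy, the curse of dimensionality is present exactly when $\kappa\gtrsim d^2$. Theorem \ref{bits} shows that it then affects arbitrary nonlinear surrogates, even for the scalar output $\langle f,u(y)\rangle$.

The first question has a negative answer, which we make precise in three ways.
\begin{enumerate}
\item For fixed $d\geq2$ and large contrast, $N\sim\eps^{-2}(\ln\kappa)^{d-2}$ (Theorem \ref{fixedd}). Two subdomains therefore admit the rate $n^{-1/2}$, uniformly in the contrast and in the geometry, and no better uniform rate.
\item With three subdomains and $f=1$, the widths $d_n(\cN_\infty)$ of a single partition can tend to zero arbitrarily slowly (Theorem \ref{slow}).
\item For a ball resting on the bottom of a cube in $\R^3$ and $f=1$, one has $d_n(\cN_\infty)\sim1/n$ (Theorem \ref{ball}). This is a Kolmogorov barrier for a coercive problem with one effective parameter and a spherical interface.
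\end{enumerate}

\begin{remark}
Several ingredients are classical. The upper bounds combine Chebyshev polynomials with a logarithmic subdivision of the parameter domain, as used in \cite{MPT,CDDS}. Hierarchical laminates and their analogy with circuits are standard in the theory of composites \cite{Mi}. Networks of constant resistance go back to Zobel \cite{Z}, and the encoding of decision procedures by resistor networks is familiar from quantum query complexity \cite{JK}. The logarithmic conductance of touching spheres was found by Batchelor and O'Brien \cite{BO}. Lower bounds for low-rank approximation of model problems with countably many parameters appear in \cite{BCD}. We are not aware of earlier width estimates that are sharp in the contrast and in the number of subdomains.
\end{remark}

\subsection{Outline}

In \S2, we prove the upper bounds, without any assumption on the partition. In \S3, we show that every series-parallel network can be realized by a partition, and we introduce a calculus of networks of constant conductance. It is used in \S4 to prove the main theorem and its counterpart for nonlinear surrogates. In \S5, we let the contrast tend to infinity with $d$ fixed. We treat the ball in \S6, which depends only on \S2 and on the following standard facts.

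Widths do not increase under a linear map of norm at most $1$, and they change by at most $\delta$ when each element is moved by at most $\delta$. If a random element of $\cK$ has a second moment operator with eigenvalues $\lambda_1\geq\lambda_2\geq\dots$, then
\be
d_n(\cK)^2\geq\sum_{i>n}\lambda_i,
\label{tail}
\ee
because the right side is the smallest mean square distance to an $n$-dimensional space. In particular, if $\cK$ contains $K$ vectors with Gram matrix at least $\varsigma^2I$, then
\be
d_n(\cK)^2\geq\varsigma^2/2,\qquad n\leq K/2.
\label{gram}
\ee
We also use Schur's test: a matrix whose absolute row and column sums are at most $\gamma$ has spectral norm at most $\gamma$. Inequalities between vectors are meant componentwise, and $\one:=(1,\dots,1)$.

\section{Upper bounds on general partitions}

\subsection{Polynomial approximation on rectangles}

Let $A_y:H^1_0\to H^{-1}$ be the operator associated with \eqref{variat}. Given $b\in\,]0,\infty[^d$, the operator $M_y:=A_b^{-1}A_y$ depends linearly on $y$. The space
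\[
V_{b,r}:={\rm span}\{M_y^iu(b)\;:\;0\leq i\leq r,\ y\in\R^d\}
\]
therefore has dimension at most $\binom{r+d}d$.

\begin{lemma}
\label{poly}
Let $T>1$ and $b/T\leq y\leq b$. Then $M_y$ is self-adjoint for $\langle\cdot,\cdot\rangle_y$, with spectrum in $[1/T,1]$. For any polynomial $Q$ of degree at most $r+1$ with $Q(0)=1$,
\[
\|u(y)-P^y_{V_{b,r}}u(y)\|_y\leq\|Q(M_y)u(y)\|_y.
\]
\end{lemma}

\begin{proof}
The form $\langle M_yv,w\rangle_y=\langle A_yw,A_b^{-1}A_yv\rangle$ is symmetric. The identity $\langle M_yv,w\rangle_b=\langle v,w\rangle_y$ locates the spectrum. Writing $1-Q(\lambda)=\lambda P(\lambda)$ and using $M_yu(y)=u(b)$, we find that $u(y)-Q(M_y)u(y)=P(M_y)u(b)$ belongs to $V_{b,r}$.
\end{proof}

\begin{proposition}
\label{upper}
There is an absolute constant $C$ such that $\ln N^*\leq C\Phi$ for $\eps\leq1/100$ and $9\leq\kappa<\infty$.
\end{proposition}

\begin{proof}
Let $r:=\lfloor\ell\sqrt T\rfloor$, and let $Q$ be the Chebyshev polynomial of degree $r+1$ on $[1/T,1]$, normalized by $Q(0)=1$. On this interval,
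\[
|Q|\leq2\Big(\frac{\sqrt T-1}{\sqrt T+1}\Big)^{r+1}\leq2\exp\Big(-\frac{2(r+1)}{\sqrt T}\Big)\leq2\eps^2\leq\eps.
\]
We cover $[1,\kappa]^d$ by rectangles $\{b/T\leq y\leq b\}$ and take the sum of the spaces $V_{b,r}$. Lemma \ref{poly} gives
\[
N^*\leq\Big\lceil\frac{\ln\kappa}{\ln T}\Big\rceil^d\binom{r+d}d.
\]
If $k\leq d$, the choice $T=\kappa$ yields $N^*\leq(e(1+d/k))^k$, as required.

If $k>d$, then $1+d/\ell\leq1+\sqrt\kappa\leq\kappa$, so that $\Lambda\geq1$. When $\ell\leq d$ we take $T=(1+d/\ell)^2$. Then $r\leq2d$ and $N^*\leq(8(1+\Lambda))^d$. When $\ell>d$ we take $T=4$. Then $N^*\leq(2\ln\kappa)^d(3e\ell/d)^d\leq(6e\Lambda)^d$, since $\Lambda\geq(\ell/d)\ln\kappa$.
\end{proof}

\subsection{Monotonicity of the compliance}

The {\it compliance} is the scalar output
\[
E(y):=\langle f,u(y)\rangle=\|u(y)\|_y^2=\max_v\big(2\langle f,v\rangle-\|v\|_y^2\big).
\]
If $y\leq y'$, then $\|u(y')\|_y^2\leq E(y')$, and expanding the square gives
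\be
\|u(y)-u(y')\|_y^2\leq E(y)-E(y').
\label{mono}
\ee
Thus the solution can only move at the expense of the bounded quantity $E$. The next lemma turns this into a dimension count. We set $\Psi(x):=\min\{x,x^{1/4}\}$.

\begin{lemma}
\label{chain}
Let $\one\leq b^0\leq b^1\leq\dots$ be a finite or infinite sequence with $b^s\leq2b^{s-1}$, and let $\omega_s:=E(b^{s-1})-E(b^s)$. For each $\eta>0$ there is a space $V_n$ with
\[
\dim V_n\leq C_d\Big(1+\sum_{s\geq1}\Psi(\omega_s/\eta^2)\Big),
\]
such that $\|u(y)-P^y_{V_n}u(y)\|_y\leq\eta$ whenever $b^{s-1}\leq y\leq b^s$ for some $s$.
\end{lemma}

\begin{proof}
Put $x_s:=\omega_s/\eta^2$, and note that $\sum x_s<\infty$. We call $s$ heavy if $x_s>1/2$, and light otherwise.

For heavy $s$, we apply Lemma \ref{poly} with $b=b^s$, $T=2$ and $Q(\lambda)=(1-\lambda)^{r+1}$. Since $Q(M_y)u(y)=(I-M_y)^r(u(y)-u(b^s))$, the error is at most $2^{-r}\sqrt{\omega_s}$ by \eqref{mono}. It is below $\eta$ for $r=\lceil\log_4(2x_s)\rceil$, and then $\dim V_{b^s,r}\leq(r+1)^d\leq C_d\Psi(x_s)$.

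We cut each maximal run of light indices into consecutive blocks on which $\sum x_s\leq1$, in such a way that $\sum x_s>1/2$ on all blocks of the run except the last. There are at most $1+\#\{\text{heavy }s\}+2\sum_{s\text{ light}}x_s$ blocks. By \eqref{mono}, the single function $u(b^s)$, with $s$ the last index of a block, gives error at most $\eta$ on the whole block. For an infinite block we use instead the limit of $(u(b^s))$, which is a Cauchy sequence by \eqref{mono}. We take for $V_n$ the span of all these functions and spaces.
\end{proof}

\begin{proposition}
\label{upperd}
For $\eps\leq1$, $\kappa\geq2$ and any partition, there is a space $V_n$ of dimension at most $C_d\,\eps^{-2}(\ln\kappa)^{d-2}$ such that $\|u(y)-P^y_{V_n}u(y)\|_y\leq\eps C_f$ on $Y_\kappa$. For $d=2$, the bound $C\eps^{-2}$ also holds when $\kappa=\infty$.
\end{proposition}

\begin{proof}
Let $J:=\lceil\log_2\kappa\rceil$. Each of the $d$ faces $\{y_j=1\}$ of $Y_\kappa$ is covered by the rectangles $\prod_{i\neq j}[2^{s_i-1},2^{s_i}]$ with $s\in\{1,\dots,J\}^{d-1}$. These indices lie on at most $(d-1)J^{d-2}$ lines of direction $\one$. The corners of the rectangles along one line form a sequence as in Lemma \ref{chain}, with $\sum\omega_s\leq C_f^2$. We apply the lemma with $\eta=\eps C_f$ and sum the spaces. For $d=2$ there is one line per face, which may be infinite.
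\end{proof}

\section{Resistor networks and laminates}

\subsection{Series-parallel networks}

A {\it network} is obtained from single edges by finitely many series and parallel connections of two subnetworks. Each edge $e$ has a weight $w_e>0$ and a color $c(e)\in\{1,\dots,d\}$, and its conductance at the parameter $y$ is $w_ey_{c(e)}$. We denote by $G(y)$ the effective conductance of the network, and by $v_e(y)>0$ the voltage across $e$ when a unit current flows through the network. We associate with the network the Euclidean vector
\be
F(y):=\sqrt{G(\one)}\,\big(\sqrt{w_e}\,v_e(y)\big)_e.
\label{F}
\ee
Our goal is to find a partition for which the solution map contains a copy of $F$. Let $u_0:=u(\one)$, which does not depend on the partition and satisfies $\|u_0\|=C_f$. Let $\cG:=\nabla H^1_0(\Omega)\subset L^2(\Omega)^m$. Its orthogonal complement $\cG^\perp$ consists of the divergence-free fields.

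\subsection{Realization by a partition}

Series connections are realized by layers transverse to $\nabla u_0$, and parallel connections by layers that follow $\nabla u_0$.

\begin{lemma}
\label{split}
Let $W\subset\Omega$ be measurable, $0<\theta<1$ and $\delta>0$. Let $Z$ be either $\cG$ or $\cG^\perp$. There is a measurable set $W'\subset W$ such that
\[
\dist\big((\chi_{W'}-\theta\chi_W)\nabla u_0,Z\big)\leq\delta,\qquad\Big|\int_{W'}|\nabla u_0|^2-\theta\int_W|\nabla u_0|^2\Big|\leq\delta.
\]
\end{lemma}

\begin{proof}
Choose finitely many disjoint open cubes $Q\subset\Omega$ and vectors $\xi_Q\neq0$ such that $\sum_Q\chi_Q\xi_Q$ is within $\delta/2$ of $\chi_W\nabla u_0$ in $L^2$. Choose unit vectors $\nu_Q$, parallel to $\xi_Q$ if $Z=\cG$, and orthogonal to $\xi_Q$ otherwise. The latter is possible since $m\geq2$.

Let $\zeta$ be the $1$-periodic indicator function of $[0,\theta[$, and let $H$ be a periodic primitive of $\zeta-\theta$. Define $\zeta_\lambda(x):=\zeta(\lambda\nu_Q\cdot x)$ on $Q$, and $\zeta_\lambda(x):=\zeta(\lambda x_1)$ outside the cubes. We take $W':=W\cap\{\zeta_\lambda=1\}$. As $\lambda\to\infty$, $\zeta_\lambda$ tends to $\theta$ in the weak-$*$ sense, which gives the second inequality for large $\lambda$.

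The field $(\chi_{W'}-\theta\chi_W)\nabla u_0$ is within $\delta/2$ of $\sum_Q(\zeta_\lambda-\theta)\chi_Q\xi_Q$. For $\varphi\in C^\infty_c(Q)$, the function $g:=\lambda^{-1}H(\lambda\nu_Q\cdot x)\varphi$ satisfies $\nabla g=(\zeta_\lambda-\theta)\varphi\nu_Q+O(1/\lambda)$. In the two respective cases, the fields
\[
(\xi_Q\cdot\nu_Q)\nabla g\in\cG,\qquad(\nu_Q\cdot\nabla g)\xi_Q-(\xi_Q\cdot\nabla g)\nu_Q\in\cG^\perp
\]
are equal to $(\zeta_\lambda-\theta)\varphi\xi_Q+O(1/\lambda)$. We conclude by taking $\varphi$ close to $1$ in $L^2(Q)$, and then $\lambda$ large.
\end{proof}

\begin{proposition}
\label{real}
Let $U\subset\Omega$ be measurable, with $\chi_U\nabla u_0\in\cG$ and $\alpha:=\|\nabla u_0\|_{L^2(U)}>0$. For any network, any $\kappa<\infty$ and any $\delta>0$, there are a partition with $\Omega\setminus U\subset\Omega_d$ and a linear map $\Pi$ on $H^1_0(\Omega)$ of norm at most $1$ such that
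\be
|\Pi u(y)-\alpha F(y)|\leq\delta,\qquad y\in[1,\kappa]^d,\ y_d=1.
\label{realeq}
\ee
If $U=\Omega$, then $\alpha=C_f$, and in addition $|E(y)-C_f^2G(\one)/G(y)|\leq\delta$ for the same $y$.
\end{proposition}

\begin{proof}
It suffices to obtain errors $O(\delta)$ for small $\delta$, with constants independent of $\delta$ and $y$. For each subnetwork $S$ occurring in the construction of the network, let $v_S(y)$ and $i_S(y)$ be its voltage and its current under a unit total current. We set
\[
g_S(y):=\frac{v_S(y)}{v_S(\one)},\qquad j_S(y):=\frac{i_S(y)}{i_S(\one)},\qquad\pi_S:=G(\one)v_S(\one)i_S(\one).
\]
The functions $g_S$ and $j_S$ are bounded on $[1,\kappa]^d$. The whole network has $g=G(\one)/G(y)$ and $j=\pi=1$, and an edge has $j_e=y_{c(e)}g_e$.

Suppose that $S$ is the connection of $S_1$ and $S_2$, and put $\theta:=\pi_{S_1}/\pi_S$. Then $\pi_{S_2}=(1-\theta)\pi_S$, and Kirchhoff's laws read
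\begin{align*}
&j_{S_1}=j_{S_2}=j_S,\quad g_S=\theta g_{S_1}+(1-\theta)g_{S_2}&&\text{in series},\\
&g_{S_1}=g_{S_2}=g_S,\quad j_S=\theta j_{S_1}+(1-\theta)j_{S_2}&&\text{in parallel}.
\end{align*}
We assign the set $U$ to the whole network and proceed recursively. Given $U_S$, we let $U_{S_1}$ be the subset provided by Lemma \ref{split}, with $Z=\cG$ in series and $Z=\cG^\perp$ in parallel, and we put $U_{S_2}:=U_S\setminus U_{S_1}$. At each stage we consider the fields
\[
\xi:=\Big(\chi_{\Omega\setminus U}+\sum_Sg_S(y)\chi_{U_S}\Big)\nabla u_0,\qquad\tau:=\Big(\chi_{\Omega\setminus U}+\sum_Sj_S(y)\chi_{U_S}\Big)\nabla u_0,
\]
where the sums run over the subnetworks not yet split.

Initially $\xi\in\cG$ and $\tau=\nabla u_0$. A series splitting leaves $\tau$ unchanged and adds $(g_{S_1}-g_{S_2})(\chi_{U_{S_1}}-\theta\chi_{U_S})\nabla u_0$ to $\xi$. A parallel splitting leaves $\xi$ unchanged and adds the same expression, with $j$ in place of $g$, to $\tau$. When only edges remain, we therefore have
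\[
\dist(\xi,\cG)+\dist(\tau-\nabla u_0,\cG^\perp)=O(\delta),\qquad\int_{U_e}|\nabla u_0|^2=\alpha^2\pi_e+O(\delta).
\]
Put each $U_e$ in $\Omega_{c(e)}$, and $\Omega\setminus U$ in $\Omega_d$. Then $\tau=a(y)\xi$. If $\nabla w$ is the projection of $\xi$ onto $\cG$, it follows that
\[
\langle w,v\rangle_y=\int\nabla u_0\cdot\nabla v+O(\delta)\|v\|=\langle f,v\rangle+O(\delta)\|v\|,\qquad v\in H^1_0(\Omega).
\]
By coercivity $\|w-u(y)\|=O(\delta)$, hence $\|\nabla u(y)-\xi\|_{L^2}=O(\delta)$.

We define $(\Pi v)_e:=\|\nabla u_0\|_{L^2(U_e)}^{-1}\int_{U_e}\nabla v\cdot\nabla u_0$. This map has norm at most $1$, and $(\Pi u(y))_e=\alpha\sqrt{\pi_e}\,g_e(y)+O(\delta)$. Since $\pi_e=G(\one)w_ev_e(\one)^2$, this is \eqref{realeq}.

Finally, if $U=\Omega$, then $E(y)=\int\nabla u_0\cdot\nabla u(y)=C_f^2\sum_e\pi_eg_e(y)+O(\delta)$. The sum $\sum_S\pi_Sg_S$ is preserved by each splitting, so it equals $G(\one)/G(y)$.
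\end{proof}

Taking $U=\Omega$ and $\delta$ small, we obtain the principle behind our lower bounds: if $Y\subset Y_\kappa\cap\{y_d=1\}$ with $\kappa<\infty$, then
\be
d_n(F(Y))>\eps\quad\Longrightarrow\quad N(\eps,\kappa,d)>n.
\label{principle}
\ee

\begin{remark}
\label{balls}
If two partitions differ on a set $D$, their solutions differ by at most $\kappa\|\nabla u(y)\|_{L^2(D)}$. By compactness, this tends to $0$ with the measure of $D$, uniformly in $y\in[1,\kappa]^d$. When $U$ is open, we may therefore assume in Proposition \ref{real} that $\Omega_1,\dots,\Omega_{d-1}$ are nonempty finite unions of balls, all with disjoint closures contained in $U$. For Lipschitz $\Omega$, our lower bounds on $N$ are thus attained by Lipschitz partitions. This is consistent with \eqref{cdds}, whose constants depend on the geometry.
\end{remark}

\subsection{Networks of constant conductance}

In the rest of this section and in \S4, we assume $d\geq3$ and $\kappa<\infty$. We set $q:=\lfloor(d-1)/2\rfloor$, so that $d/4\leq q\leq d/2$. To $t\in[1,\kappa]^q$ we associate $y(t)\in Y_\kappa$ by
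\[
y_{2j-1}=t_j,\qquad y_{2j}=\kappa/t_j,\qquad j=1,\dots,q,
\]
the remaining coordinates being $1$. A network is {\it matched} if $G(y(t))=1$ for all $t$. Some of its edges of color $d$ are designated as {\it loads}, and its {\it response} is the map
\[
\phi(t):=\big(\sqrt{w_e}\,v_e(y(t))\big)_{e\text{ load}}.
\]
A matched network cannot be distinguished from a unit resistor at its terminals. This allows us to compose such networks without any error.

\begin{lemma}
\label{calculus}
The constant $1$ is a response. If $\phi_1,\phi_2,\dots,\phi_b$ are responses, $1\leq j\leq q$ and $R>0$, then so are
\[
\frac{t_j}{t_j+R}\,\phi_1\oplus\frac R{t_j+R}\,\phi_2,\qquad\frac1{\sqrt b}(\phi_1\oplus\dots\oplus\phi_b),\qquad\phi_1\otimes\phi_2.
\]
If a response satisfies $d_n(\phi([1,\kappa]^q))>2\eps$, then $N(\eps,\kappa,d)>n$.
\end{lemma}

\begin{proof}
A single load of weight $1$ has response $1$.

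For the first operation, put the first network in series with an edge of color $2j-1$ and weight $1/R$. This branch has conductance $p:=t_j/(t_j+R)$, and the first network receives the fraction $p$ of its voltage. Put the second network in series with an edge of color $2j$ and weight $R/\kappa$. This edge has conductance $R/t_j$, which leads to $1-p$ in place of $p$. The two branches in parallel have conductance $1$.

For the second operation, divide all weights by $b$ and connect the $b$ networks in parallel. For the third, replace each load $e$ of the first network by a copy of the second with its weights multiplied by $w_e$.

For the last claim, add an edge of color $d$ and weight $1$ in parallel with the matched network. The new network has $G(\one)\geq1$, and the load coordinates of $F(y(t))$ are $\frac12\sqrt{G(\one)}\,\phi(t)$. We conclude by \eqref{principle}.
\end{proof}

\section{Complexity at finite contrast}

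\subsection{Three lower bounds}

In this subsection $\kappa\geq9$ and $\eps\leq1/100$, so that $k\geq4$. We use three responses, which exploit in turn the number of parameters, the accuracy and the range of the parameters. For the first two we take $R=\sqrt\kappa$ and the variables
\[
x_j:=\frac{t_j-R}{t_j+R}\in[-\rho,\rho],\qquad\rho:=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\geq\frac12.
\]
By Lemma \ref{calculus}, $\big(\frac{1+x_j}2,\frac{1-x_j}2\big)$ is a response. Up to an isometry, it equals $2^{-1/2}(1,x_j)$.

\begin{lemma}
\label{lowA}
One has $N\geq2$. For all integers $r,b\geq1$ with $rb\leq q$ and $r\leq k/2$,
\[
\ln N\geq\frac r{10}\ln(9b)-3.
\]
\end{lemma}

\begin{proof}
Let the $x_j$ be independent and uniform in $\{-\rho,\rho\}$. The second operation of Lemma \ref{calculus}, applied to $b$ distinct variables, gives up to an isometry the response
\[
2^{-1/2}\big(1,x_1/\sqrt b,\dots,x_b/\sqrt b\big).
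\]
Its second moment matrix has the eigenvalue $1/2$ once and the eigenvalue $\rho^2/(2b)$ with multiplicity $b$. For $b=1$, \eqref{tail} gives $d_1^2\geq1/8>4\eps^2$, so that $N\geq2$. For any $b$, the trace is
\[
\tau=\frac{1+\rho^2}2=\frac{\kappa+1}{(\sqrt\kappa+1)^2}\geq\exp(-2/\sqrt\kappa).
\]

Let $\phi$ be the tensor product of $r$ such responses, built on disjoint groups of variables. Its eigenvalues are indexed by $\nu\in\{0,\dots,b\}^r$. They are equal to $\tau^r(1-\beta)^{r-X}(\beta/b)^X$, where $X$ is the number of nonzero entries of $\nu$ and $\beta:=\rho^2/(1+\rho^2)\in[\frac15,\frac12]$.

Divided by $\tau^r$, these eigenvalues form a probability distribution, under which $0\leq X\leq r$ has mean $\beta r\geq r/5$. The event $X\geq r/10$ thus has probability at least $1/9$. Each of its points has probability at most $(4/5)^rb^{-r/10}\leq(9b)^{-r/10}$. For $n\leq(9b)^{r/10}/18$, \eqref{tail} therefore gives
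\[
d_n^2\geq\frac{\tau^r}{18}\geq\frac{\exp(-k/\sqrt\kappa)}{18}=\frac\eps{18}>4\eps^2.
\]
Hence $N>(9b)^{r/10}/18$.
\end{proof}

\begin{lemma}
\label{lowB}
One has $N\geq\big(\frac16(1+\ell/d)\big)^q$.
\end{lemma}

\begin{proof}
Let $r:=\lfloor\ell/(6q)\rfloor$. The response $\bigotimes_{j=1}^q\big(2^{-1/2}(1,x_j)\big)^{\otimes r}$ has among its coordinates the functions $2^{-rq/2}x^\nu$ for $\nu\in\{0,\dots,r\}^q$. We keep only these. We let the $x_j$ be independent copies of $x=\frac12\cos\vartheta$, with $\vartheta$ uniform on the circle.

Let $P$ be a real polynomial of degree at most $r$. Then $P((z+1/z)/4)$ is a Laurent polynomial whose coefficients have squared Euclidean norm $\mathbb EP(x)^2$. On $|z|=5$ it is thus bounded by $\sqrt{2r+1}\,5^r(\mathbb EP(x)^2)^{1/2}\leq9^r(\mathbb EP(x)^2)^{1/2}$. The image of this circle is an ellipse enclosing the unit disk. By the maximum principle and Parseval's identity, the same bound holds for the Euclidean norm of the coefficients of $P$.

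The second moment matrix of $(1,x,\dots,x^r)$ is therefore at least $81^{-r}I$. By tensorization, all $(r+1)^q$ eigenvalues for our coordinates are at least $162^{-rq}\geq\exp(-6rq)\geq\eps>4\eps^2$. Hence $N\geq(r+1)^q$. Finally, $r+1\geq\frac12(1+\ell/(3d))\geq\frac16(1+\ell/d)$.
\end{proof}

The third response sorts a parameter according to its order of magnitude. Given $T\geq12$, let
\[
h:=1+\Big\lfloor\frac{\ln\kappa}{2\ln T}\Big\rfloor,\qquad p_i(t):=\frac t{t+T^{2i+1}}\quad(0\leq i\leq h-2),\qquad p_{h-1}:=0.
\]
Applying the first operation of Lemma \ref{calculus} $h-1$ times, we obtain the response $\psi=(\psi_0,\dots,\psi_{h-1})$ of one variable, given by
\[
\psi_i:=(1-p_i)\prod_{l<i}p_l.
\]
Its loads have weight $1$, and $\psi(t)$ is a probability vector. Consider the states $t=T^{2i}\in[1,\kappa]$ for $0\leq i<h$. We have $\psi_l\leq1-p_l$ for $l<i$, and $\psi_l\leq p_{l-1}$ for $l>i$. It follows that
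\be
\psi_l(T^{2i})\leq T^{1-2|i-l|}\quad(l\neq i),\qquad\psi_i(T^{2i})\geq1-3/T.
\label{sort}
\ee

\begin{lemma}
\label{lowC}
One has $N\geq\frac12\Big(\dfrac{\ln\kappa}{10\ln(2+d/\ell)}\Big)^q$.
\end{lemma}

\begin{proof}
By \eqref{sort} and Schur's test, the singular values of the $h\times h$ matrix $(\psi_l(T^{2i}))$ are at least $1-6/T\geq\exp(-12/T)$. The values of $\psi(t_1)\otimes\dots\otimes\psi(t_q)$ at the $h^q$ product states thus have Gram matrix at least $\exp(-12d/T)I$.

With $T:=12(1+d/\ell)$, this is at least $\eps I$. By \eqref{gram}, $d_n^2\geq\eps/2>4\eps^2$ for $n\leq h^q/2$, so that $N>h^q/2$. It remains to note that $h\geq\ln\kappa/(2\ln T)$ and $\ln T\leq5\ln(2+d/\ell)$.
\end{proof}

\subsection{The dimension of optimal reduced models}

The three lemmas together match Proposition \ref{upper}.

\begin{theorem}
\label{main}
There are absolute constants $c,C>0$ with the following property. For every bounded open set $\Omega\subset\R^m$ with $m\geq2$, every nonzero $f\in H^{-1}(\Omega)$, and all $d\geq3$, $9\leq\kappa<\infty$ and $0<\eps\leq1/100$,
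\[
c\,\Phi(\eps,\kappa,d)\leq\ln N(\eps,\kappa,d)\leq\ln N^*(\eps,\kappa,d)\leq C\,\Phi(\eps,\kappa,d),
\]
where $\Phi$ is defined in \eqref{Phi}.
\end{theorem}

\begin{proof}
Only the lower bound remains to be proved. We apply Lemma \ref{lowA} with $r:=\lceil\min\{k,d\}/4\rceil$ and $b:=\lfloor q/r\rfloor$. This is allowed, since $r\leq\lceil d/4\rceil\leq q$ and $r\leq k/2$.

If $k\leq d$, then $b\geq q/(2r)\geq d/(4k)$, and so $9b\geq1+d/k$. This gives $\ln N\geq\Phi/40-3$. Since also $\ln N\geq\ln2$, we obtain $\ln N\geq c\Phi$.

If $k>d$, the same argument gives $\ln N\geq c_1d$ with an absolute constant $c_1>0$. We next observe that
\[
\Lambda\leq3\Big(1+\frac\ell d\Big)\frac{\ln\kappa}{\ln(2+d/\ell)}.
\]
For $\ell\leq d$, this follows from $\ln(2+d/\ell)\leq2\ln(1+d/\ell)$. For $\ell>d$, it follows from $\ln(1+d/\ell)\geq d/(2\ell)$ and $\ln(2+d/\ell)\leq\ln3$. Multiplying the bounds of Lemmas \ref{lowB} and \ref{lowC}, we get $N^2\geq\frac12(\Lambda/180)^q$. As $\Lambda\geq1$ and $d/4\leq q\leq d/2$, this implies
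\[
2\ln N\geq\frac d4\ln(1+\Lambda)-4d.
\]
The term $4d$ is absorbed by $\ln N\geq c_1d$.
\end{proof}

\begin{remark}
Fix $\eps\leq1/100$ and let $\kappa\geq9$ depend on $d$. Then $N$ is polynomial in $d$ if and only if $\kappa$ is bounded, and $\ln N=o(d)$ if and only if $\kappa=o(d^2)$. For $\kappa\geq d^2$ one has $\ln N\sim d\ln(1+\ln\kappa/\ln d)$. In all regimes, piecewise polynomial approximation is optimal among linear reduced models, up to a constant factor in $\ln N$. These are worst-case statements, and a particular geometry can behave much better, as the $2\times2$ checkerboard of \cite{BC} shows.
\end{remark}

\subsection{Nonlinear surrogates}

One might hope to escape these bounds by using a nonlinear surrogate, such as a neural network, or by asking only for a scalar output. Beyond the threshold $\kappa\sim d^2$, neither helps.

\begin{theorem}
\label{bits}
Let $d\geq3$ and $(30d)^2\leq\kappa<\infty$, and set
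\[
K:=\Big(1+\Big\lfloor\frac{\ln\kappa}{2\ln(30d)}\Big\rfloor\Big)^q\geq2^q.
\]
There are $2^K$ partitions whose compliances are at mutual distances larger than $C_f^2/10$ in the uniform norm on $Y_\kappa$. Consequently, any method that encodes each partition by a bit string of fixed length, from which $E$ can be evaluated on $Y_\kappa$ with error at most $C_f^2/20$, needs at least $K$ bits.
\end{theorem}

\begin{proof}
Take the matched network with response $\psi(t_1)\otimes\dots\otimes\psi(t_q)$ and $T=30d$. It has $K=h^q$ loads of weight $1$, one for each product state. At a given state the load voltages sum to $1$. By \eqref{sort}, the load of that state has voltage at least $1-3q/T\geq0.95$.

Choose any set $S$ of loads, and halve their weights. We denote the new conductance by $G_S$.
\begin{itemize}
\item At a state whose load is in $S$, Dirichlet's principle with the former potentials gives $G_S\leq1-\frac12(0.95)^2\leq0.55$.
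\item At any other state, Thomson's principle with the former currents gives $1/G_S\leq1+(0.05)^2$, hence $G_S\geq0.99$.
\item At $y=\one$, the current must cross one of the two edges of the outermost splitting. Their weights are $1/T$ and $T/\kappa\leq1/T$, so that $G_S(\one)\leq2/T\leq0.03$.
\end{itemize}
Now add an edge of color $d$ and weight $1$ in parallel. The ratio $G(\one)/G(y)$ is at least $1/1.55>0.64$ at the states of $S$, and at most $1.03/1.99<0.52$ at the other states. Proposition \ref{real} with $\delta=C_f^2/100$ provides a partition for each $S$, and their compliances are separated as claimed. Two of these partitions cannot share the same bit string.
\end{proof}

\section{Unbounded contrast}

\subsection{A fixed number of subdomains}

Theorem \ref{main} does not identify the exact power of $\ln\kappa$ when $d$ is fixed. For this purpose we use a network that makes use of all the parameters separately.

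\begin{lemma}
\label{slab}
Let $d\geq2$ and $p:=d-1$. There is $T=T(d)\geq3$ with the following property. For all integers $M\geq J\geq1$, there are a network and a finite set $Y\subset[1,T^{pM}]^p\times\{1\}$ such that
\[
d_n(F(Y))^2\geq\frac1{128J},\qquad n\leq\tfrac12JM^{d-2}.
\]
This remains true if the weights of color $1$ are divided by any $K\geq1$, and the first coordinate of the points of $Y$ is multiplied by $K$.
\end{lemma}

\begin{proof}
Choose $T\geq\max\{3,p^2\}$ so large that
\[
\gamma:=\sum_{z\in\mathbb Z^p\setminus\{0\}}T^{-|z|_\infty/(4p)}\leq\frac1{16}.
\]
Let $\Sigma$ be the set of $\sigma\in\mathbb Z^p$ with $0\leq\sigma_2,\dots,\sigma_p<M$ whose level $L(\sigma):=\sum_j\sigma_j-(p-1)M$ lies in $\{0,\dots,J-1\}$. It has $JM^{d-2}$ elements, all in $[0,pM]^p$. We take for $Y$ the set of points $y^s:=(T^{s_1},\dots,T^{s_p},1)$ with $s\in\Sigma$.

The {\it switch} $\sigma$ is the parallel connection of an edge of color $d$ and weight $1$ with edges of color $j$ and weight $T^{-\sigma_j-1/2}$, for $j=1,\dots,p$. Its resistance at $y^s$ is
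\[
r_\sigma(s)=\Big(1+\sum_jT^{s_j-\sigma_j-1/2}\Big)^{-1}.
\]
For $0\leq L<J$, we connect in series all switches with $L(\sigma)\leq L$, after multiplying their resistances by $T^{(L-L(\sigma))/(4p)}$. We put this chain in parallel with an edge of color $d$ and weight $1$. Our network is the series connection of these $J$ blocks, so that $G(\one)\geq1/J$. The current in the chain of block $L$ is
\[
I_L(s)=\Big(1+\sum_{L(\sigma)\leq L}T^{(L-L(\sigma))/(4p)}r_\sigma(s)\Big)^{-1}.
\]
The edge of color $d$ of the switch $\sigma$ in block $L(\sigma)$ contributes to $F(y^s)$ the coordinate $\sqrt{G(\one)}\,X_{s\sigma}$, where $X_{s\sigma}:=I_{L(\sigma)}(s)\,r_\sigma(s)$.

We show that $X$ is diagonally dominant. First, $r_s(s)\geq1/2$. For $\sigma\neq s$, put $\mu:=\max_j(s_j-\sigma_j)_+$ and $D:=L(\sigma)-L(s)$. Then
\[
r_\sigma(s)\leq T^{-\mu/2},\qquad-D\leq p\mu,\qquad|s-\sigma|_\infty\leq p\mu+D_+.
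\]
If $D>0$, the term of index $s$ in the sum defining $I_{L(\sigma)}(s)$ shows that $I_{L(\sigma)}(s)\leq2T^{-D/(4p)}$. In all cases, therefore, $X_{s\sigma}\leq2T^{-|s-\sigma|_\infty/(4p)}$.

In the sum defining $I_{L(s)}(s)$, all terms have $D\leq0$. Those with $\sigma\neq s$ are at most $T^{-\mu/4}\leq T^{-|s-\sigma|_\infty/(4p)}$. Hence $X_{ss}\geq r_s(s)/(1+r_s(s)+\gamma)\geq1/4$. By Schur's test, the singular values of $X$ are at least $1/4-2\gamma\geq1/8$, and \eqref{gram} gives the result.

The rescaling by $K$ changes neither the matrix $X$ nor the bound $G(\one)\geq1/J$.
\end{proof}

\begin{theorem}
\label{fixedd}
For each $d\geq2$ there are constants $c_d,C_d,\eps_d>0$ such that, for $\eps\leq\eps_d$ and $\ln\kappa\geq\eps^{-2}$,
\[
c_d\,\eps^{-2}(\ln\kappa)^{d-2}\leq N(\eps,\kappa,d)\leq C_d\,\eps^{-2}(\ln\kappa)^{d-2}.
\]
In particular, $N(\eps,\infty,2)\sim\eps^{-2}$, whereas $N(\eps,\infty,d)=\infty$ for $d\geq3$.
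\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{upperd}. For the lower bound we may assume that $\kappa$ is finite. We apply Lemma \ref{slab} and \eqref{principle} with
\[
M:=\Big\lfloor\frac{\ln\kappa}{p\ln T}\Big\rfloor,\qquad J:=\Big\lfloor\frac{\eps^{-2}}{200\,p\ln T}\Big\rfloor.
\]
For small $\eps$ one has $M\geq J\geq1$ and $128J\eps^2<1$, so that $N>\frac12JM^{d-2}$.
\end{proof}

\subsection{Arbitrarily slow decay}

So far the partition depended on $\eps$ and $\kappa$. We now build a single partition, which shows that the convergence $d_n(\cN_\infty)\to0$ proved in \cite{CDDS} cannot be quantified in general.

\begin{theorem}
\label{slow}
Let $f=1$ and $d\geq3$, and let $(\eps_n)$ be any sequence tending to $0$. There is a partition of $\Omega$ into $d$ open sets such that $d_n(\cN_\infty)\geq\eps_n$ for all large $n$.
\end{theorem}

\begin{proof}
Cutting a subdomain into pieces only enlarges $\cN_\infty$, so we may assume $d=3$. Fix balls $B_i$ converging to a point, such that the concentric balls $2B_i$ are disjoint and contained in $\Omega$. We put the complement of $\overline{\bigcup B_i}$ in $\Omega_1$.

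The solution $u_0$ of $-\Delta u_0=1$ in $H^1_0(B_i)$ is radial and decreasing. The set $U=\frac12B_i$ is therefore admissible in Proposition \ref{real} for the domain $B_i$. Let $\alpha_i>0$ be the corresponding value of $\alpha$. Choose increasing integers $n_i$ such that $\eps_n\leq\alpha_{i+1}/30$ for all $n>n_i$.

We use Lemma \ref{slab} with $J=1$, $M=2n_i$ and a value $K=K_i$ fixed below. Proposition \ref{real} and Remark \ref{balls} then give a partition of $B_i$ into open sets, with $B_i\setminus\frac12\overline B_i$ in $\Omega_3$. They also give a finite set $Y$ of parameters with $y_1\geq K_i$ and $y_3=1$. The solutions $w(y)\in H^1_0(B_i)$ of the problem posed in $B_i$ satisfy
\[
d_{n_i}(w(Y))\geq\alpha_i/15.
\]

It remains to compare $w(y)$ with the global solution $u(y)$. On $B_i$, the difference $z:=u(y)-w(y)$ minimizes $\int_{B_i}a(y)|\nabla z|^2$ among the functions that agree with $u(y)$ on $\partial B_i$. By Poincar\'e's inequality on the shell $2B_i\setminus B_i$, reflection and a cutoff, one such function $\tilde z$ is constant on $\frac12B_i$ and satisfies $\|\nabla\tilde z\|_{L^2(B_i)}\leq C_m\|\nabla u(y)\|_{L^2(2B_i\setminus B_i)}$. Now $a(y)=1$ on the support of $\nabla\tilde z$, and $a(y)=y_1$ on the shell. Hence
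\[
\|\nabla z\|_{L^2(B_i)}\leq\|\nabla\tilde z\|_{L^2(B_i)}\leq C_mC_fK_i^{-1/2}.
\]
We fix $K_i$ so that this bound, which does not depend on the partition, is at most $\alpha_i/30$. Restricting gradients to $B_i$, we obtain $d_{n_i}(\cN_\infty)\geq\alpha_i/30$. For $n_i<n\leq n_{i+1}$, it follows that $d_n(\cN_\infty)\geq\alpha_{i+1}/30\geq\eps_n$.
\end{proof}

\section{A ball touching the boundary}

Slow decay does not require a microstructure. In this section we take $m=3$, $f=1$, and
\be
\Omega=\,]{-2},2[^2\times\,]0,4[,\qquad\Omega_1=B,\qquad\Omega_2=\Omega\setminus\overline B,
\label{geom}
\ee
where $B$ is the open unit ball centered at $(0,0,1)$. It touches $\partial\Omega$ only at the origin. For $y=(t,1)$, we write $u_t$, $\|\cdot\|_t$ and $E(t)$ in place of $u(y)$, $\|\cdot\|_y$ and $E(y)$.

\subsection{Convergence towards the stiff limit}

On a Lipschitz partition, solutions approach their stiff limit at the rate $1/t$ \cite{CDDS}. At a point of contact the convergence is only logarithmic.

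\begin{lemma}
\label{asym}
There are constants $E_\infty$ and $\beta>0$ such that
\[
E(t)=E_\infty+\frac\beta{\ln t}+O\Big(\frac1{(\ln t)^2}\Big),\qquad t\geq2.
\]
\end{lemma}

\begin{proof}
It suffices to consider large $t$. We first reduce the problem to a capacity estimate. Let $w\in H^1_0(\Omega_2)$ solve $-\Delta w=1$, extend it by zero, and put $E_\infty:=\|w\|^2=\int w$.

Let $\varrho$ be the distance to the center of $B$. The function $4(1-1/\varrho)-(\varrho^2-1)/6$ solves the same equation, is nonnegative on $\Omega_2$, and vanishes on $\partial B$. By the maximum principle, it dominates $w\geq0$. Since $w$ is smooth up to $\partial B\setminus\{0\}$, the normal derivative $g:=\partial_\varrho w$ satisfies $0\leq g\leq4$ there. Green's formula gives
\[
\langle u_t-w,v\rangle_t=\int_Bv+\int_{\partial B}gv=:\mathcal L(v),
\]
first for $v\in C_c^\infty(\Omega)$, and then by density for $v\in H^1_0(\Omega)$. Moreover $\|u_t-w\|_t^2=E(t)-E_\infty$.

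Let $\bar v$ be the mean of $v$ on $B$, and let $\alpha:=|B|+\int_{\partial B}g>0$. The trace and Poincar\'e inequalities on $B$ give $|\mathcal L(v)-\alpha\bar v|\leq C\|\nabla v\|_{L^2(B)}\leq Ct^{-1/2}\|v\|_t$. Taking the supremum over $\|v\|_t=1$, we find
\[
\sqrt{E(t)-E_\infty}=\alpha K(t)^{-1/2}+O(t^{-1/2}),\qquad K(t):=\inf_{\bar v=1}\|v\|_t^2.
\]
The lemma will thus follow, with $\beta=\alpha^2/(4\pi)$, from
\be
K(t)=4\pi\ln t+O(1).
\label{cap}
\ee
Write $x=(x',x_3)$ and $r=|x'|$. The gap under the ball is $\{r<\frac12,\ 0<x_3<h(r)\}$, where $h(r):=1-\sqrt{1-r^2}$. Since $1/h=2/r^2+O(1)$, the annulus $D_t:=\{1/t<r<1/2\}$ satisfies $\int_{D_t}dx'/h=4\pi\ln t+O(1)$.

For the lower bound in \eqref{cap}, let $v\in C_c^\infty(\Omega)$ with $\bar v=1$, and put $X:=\|\nabla v\|_{L^2(B)}$. On each vertical segment of the gap,
\[
\int_0^h|\partial_3v|^2\,dx_3\geq\frac{v(x',h)^2}h\geq\frac{1-2|v(x',h)-1|}h.
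\]
The trace embedding of $H^1(B)$ into $L^4(\partial B)$ gives $\|v-1\|_{L^4(\partial B)}\leq CX$, and $\|1/h\|_{L^{4/3}(D_t)}\leq Ct^{1/2}$. By H\"older's inequality,
\[
\|v\|_t^2\geq tX^2+4\pi\ln t-C-Ct^{1/2}X\geq4\pi\ln t-C'.
\]

For the upper bound, we test with
\[
v(x):=\eta(t|x|)\,\varphi(x)\min\Big\{1,\frac{x_3}{h(\min\{r,1/2\})}\Big\}.
\]
Here $\eta$ is a smooth cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty[$. The smooth cutoff $\varphi$ equals $1$ on $[-1,1]^2\times[0,2]$, and vanishes near the top and the lateral faces of the cube. Then $v\in H^1_0(\Omega)$.

On $B$ we have $v=\eta(t|x|)$, so that $\bar v=1-O(t^{-3})$ and $t\int_B|\nabla v|^2=O(1)$. On $\Omega_2$, the gradient is uniformly bounded outside the gap. In the gap we distinguish three regions.
\begin{itemize}
\item For $r<1/(2t)$, the function $v$ vanishes.
\item For $1/(2t)<r<2/t$, its gradient is $O(t^2)$ on a set of volume $O(t^{-4})$.
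\item For $r>2/t$, we have $v=x_3/h$. The vertical derivative contributes $\int dx'/h=4\pi\ln t+O(1)$ to the energy. The horizontal gradient is $O(1/r)$ and contributes $O(1)$.
\end{itemize}
This proves \eqref{cap}.
\end{proof}

\subsection{Approximation rates and $n$-widths}

\begin{theorem}
\label{ball}
For the partition \eqref{geom} and $f=1$, there are constants $c,C>0$ such that
\[
\frac cn\leq d_n(\cN_\infty)\leq\frac Cn,\qquad n\geq1.
\]
The upper bound is achieved by Galerkin projections, in the energy norm.
\end{theorem}

\begin{proof}
We begin with the upper bound. For the sequence $b^s=(2^s,1)$, Lemma \ref{asym} gives $\omega_s\leq Cs^{-2}$.

For the parameters $y=(1,t)$, let $w':=(1-\varrho^2)_+/6\in H^1_0(B)$. Then
\[
\langle u(y)-w',v\rangle_y=\int_{\Omega_2}v+\frac13\int_{\partial B}v.
\]
Integrating $v$, extended by zero, along the rays issued from the center of $B$, we bound the right side by $C\|\nabla v\|_{L^2(\Omega_2)}\leq Ct^{-1/2}\|v\|_y$. Hence $0\leq E(y)-\|w'\|^2=\|u(y)-w'\|_y^2\leq C/t$. The sequence $b^s=(1,2^s)$ therefore also has $\omega_s\leq Cs^{-2}$.

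For $\eta\leq1$, Lemma \ref{chain} now gives accuracy $\eta$ on all of $Y_\infty$ with dimension at most
\[
C\Big(1+\sum_{s\geq1}\min\big\{(s\eta)^{-2},(s\eta)^{-1/2}\big\}\Big)\leq\frac{C'}\eta.
\]

For the lower bound, we express a Gram matrix in terms of $E$. Let $\Gamma(t,t'):=\int_{\Omega_2}\nabla u_t\cdot\nabla u_{t'}$. We eliminate the integral over $B$ between the identities $\langle u_t,u_{t'}\rangle_t=E(t')$ and $\langle u_t,u_{t'}\rangle_{t'}=E(t)$. This gives
\[
\Gamma(t,t')=E(t')-\frac{E(t)-E(t')}{t'/t-1},\qquad t<t'.
\]
On the diagonal, $\Gamma(t,t)=E(t)-t\|\nabla u_t\|_{L^2(B)}^2$. Testing the maximum that defines $E(t/2)$ with $u_t$, we see that the last term is at most $2(E(t/2)-E(t))$.

Let $\tau\geq2$, and put $t_i:=\exp(\tau i)$ and $E_i:=E(t_i)$ for $n\leq i\leq3n$. We write
\[
\Gamma(t_i,t_j)=E_{\max\{i,j\}}-R_{ij}.
\]
By Lemma \ref{asym}, with constants independent of $\tau$ and $n$,
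\[
|R_{ii}|\leq\frac C{(n\tau)^2},\qquad|R_{ij}|\leq\frac1{(n\tau)^2}\,\frac{\beta\tau|i-j|+C}{\exp(\tau|i-j|)-1}\quad(i\neq j).
\]
By Schur's test, $R$ has spectral norm at most $C(n\tau)^{-2}$.

Consider the $2n$ fields $z_i:=\nabla(u_{t_i}-u_{t_{i+1}})\in L^2(\Omega_2)^3$, for $n\leq i<3n$. Taking differences in both indices turns the matrix $(E_{\max\{i,j\}})$ into the diagonal matrix with entries
\[
E_i-E_{i+1}\geq\frac{\beta\tau/9-C}{(n\tau)^2},
\]
and it multiplies the norm of $R$ by at most $4$. For a fixed and sufficiently large $\tau$, the Gram matrix of the $z_i$ is therefore at least $cn^{-2}I$. By \eqref{gram}, the $n$-width of $\{z_i\}$ is at least $c'/n$. This width is at most $2d_n(\cN_\infty)$, which concludes the proof.
\end{proof}

\begin{remark}
The contact need not take place on the boundary. Reflect the configuration \eqref{geom} across the plane $\{x_3=0\}$, and take $f=2\chi_{\{x_3>0\}}$. This gives two tangent balls inside a box, as in a granular medium. The odd part of the solution is the solution studied above, and taking the odd part is an orthogonal projection. The lower bound $c/n$ therefore persists.
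\end{remark}

\begin{remark}
The lower bound in Theorem \ref{ball} only uses contrasts up to $\exp(3\tau n)$. For finite $\kappa$, the algebraic decay thus lasts until $n$ is of order $\ln\kappa$. Beyond that point the decay becomes exponential, since the proof of Proposition \ref{upper}, with $T=4$ and one parameter frozen, gives accuracy $\eps$ with $O(\ln\kappa\,\ln(1/\eps))$ functions when $d=2$.
\end{remark}

\end{document}
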